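# Mukai's models and the last step of the Hassett–Keel program in genus 7, 8, 9 and 10

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the moving slopes of $\overline M_7,\overline M_8,\overline M_9,\overline M_{10}$ are $38/5,\ 59/8,\ 65/9,\ 78/11$, and we determine the last chamber of the Hassett–Keel program in these genera. For $g\le 9$ the model in this chamber is Mukai's GIT quotient. For $g=10$, Mukai's quotient is the divisor contracted at the last wall. The genus 10 results come from a new source of divisors on $\overline M_g$: invariants of the multiplication in the Tor algebra of the canonical ring.

## 1. Introduction

We work over $\mathbb C$. For $7\le g\le 10$ let $X\subset\mathbb PV$ be the closed orbit of the following group $G$.

| $g$ | $G$ | $V$ | $\dim V$ | $n=\dim X$ |
|---|---|---|---|---|
| 7 | $\mathrm{Spin}_{10}$ | half-spin | 16 | 10 |
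| 8 | $\mathrm{SL}_6$ | $\Lambda^2\mathbb C^6$ | 15 | 8 |
| 9 | $\mathrm{Sp}_6$ | $\Lambda^3_0\mathbb C^6$ | 14 | 6 |
| 10 | $G_2$ | $\mathfrak g_2$ | 14 | 5 |

A general $P\in\mathbb G=\mathrm{Gr}(g,V)$ cuts out a canonical curve $C_P=X\cap\mathbb PP$ of genus $g$. *Mukai's model* is $\mathrm{Mu}_g=\mathbb G/\!\!/G$. For $g\le9$ it is birational to $\overline M_g$. For $g=10$ the curves $C_P$ sweep out the divisor of curves lying on K3 surfaces.

Swinarski [S1, S2] verified by computer that various singular curves are semistable in these quotients. One motivation was the Hassett–Keel program, which studies the projective varieties
$$\overline M_g(\alpha)=\operatorname{Proj}\bigoplus_m H^0\big(\overline{\mathcal M}_g,\ m(13\lambda-(2-\alpha)\delta)\big).$$
We determine exactly where the four quotients occur in this program.

The slope of a class $a\lambda-\sum b_i\delta_i$ with $a,b_i>0$ is $a/\min b_i$. Let $s_g$ be the infimum of the slopes of effective classes. The *moving slope* $s'_g$ is the infimum over classes whose stable base locus has codimension at least two. For $7\le g\le10$, the value $s_g$ is attained by an irreducible divisor $D=D_g$ listed below (see [CFM, FP]).

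**Theorem.** *Let $7\le g\le 10$.*

| $g$ | $D$ | $s_g$ | $s'_g$ | $(\alpha_g,\alpha_g']$ |
|---|---|---|---|---|
| 7 | curves with a $g^1_4$ | $15/2$ | $\mathbf{38/5}$ | $(4/15,\ 11/38]$ |
| 8 | curves with a $g^2_7$ | $22/3$ | $\mathbf{59/8}$ | $(5/22,\ 14/59]$ |
| 9 | curves with a $g^1_5$ | $36/5$ | $\mathbf{65/9}$ | $(7/36,\ 1/5]$ |
| 10 | curves on K3 surfaces | $7$ | $\mathbf{78/11}$ | $(1/7,\ 1/6]$ |

*(a) The moving slope $s_g'$ has the value in the table, and it is attained.*

*(b) The model $\overline M_g(\alpha)$ is the same for all $\alpha\in(\alpha_g,\alpha_g']$, and for $g\le 9$ it is $\mathrm{Mu}_g$. The divisor $D$ is contracted in this model, to a point if $g\ge8$. It is not contracted for any $\alpha>\alpha_g'$.*

*(c) For small rational $\epsilon>0$, the image of $D_{10}$ in $\overline M_{10}(1/6+\epsilon)$ is isomorphic to $\mathrm{Mu}_{10}$.*

Here $\alpha_g=2-13/s_g$ is the effective threshold, so $(\alpha_g,\alpha_g']$ is exactly the last chamber.

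**Previous results.** The last model has been described for $g\le 6$ [HL, Fe, FS, Mü]. In our range Farkas [Fa, §5] proved
$$\tfrac{53}{7}\le s_7'\le\tfrac{201}{26},\qquad \tfrac{59}{8}\le s_8'\le\tfrac{149}{20},\qquad \tfrac{36}{5}\le s_9'\le\tfrac{95}{13},\qquad \tfrac{78}{11}\le s_{10}'\le\tfrac{36}{5}.$$
For $g\le 9$ it is known that $\overline M_g\dashrightarrow \mathrm{Mu}_g$ contracts $D$ and that the target has Picard number one [FV, CFM]. So the real question in (b) is the position of the wall.

The survey [CFM, §1.1] states without proof that this map computes the moving slope, and that it contracts $D_8$ to a point. This anticipates our value in genus 8. To my knowledge the values and walls in genus 7, 9 and 10, and part (c), are new.

**Method.** For $g\le9$ we degenerate $P$ into an eigenspace of an involution. The limit curves fill $D$, and we compute the pole of an invariant along $D$. In genus 7 the limit subspace is unstable and needs a semistable replacement. This is why $s'_7>53/7$.

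For $g=10$ we need a divisor of slope $78/11$ that does not contain $D$. All the curves $C_P$ have the same Tor algebra as $X$. We compute one of its multiplication maps and show that it is semistable. Its invariants then give the divisor.

The idea of applying GIT to syzygies is due to Farkas and Keel (see [DFS]), although they use subspaces of syzygies rather than products. The use of multiplicity-free stabilizers follows [MS]. No computer calculation is needed.

## 2. Preliminaries

Let $\mathcal M\subset\overline{\mathcal M}_g$ be the open stack of irreducible curves. Its rational Picard group has basis $\lambda,\delta_0$, and
$$\kappa=12\lambda-\delta_0,\qquad K_{\mathcal M}=13\lambda-2\delta_0 .$$
Put $L_s=s\lambda-\delta_0$, and let $R(s)$ be its section ring on $\mathcal M$. Section rings are always taken in sufficiently divisible degrees. We use the following known facts.

**(F1)** The general polarized K3 surface of genus $g$ is a linear section of $X$. For $g\le9$, every smooth curve outside $D$ is some $C_P$, and for a general curve $P$ is unique up to $G$ [M1–M4].

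**(F2)** On $\mathcal M$ the class of $D$ is a positive multiple of $L_{s_g}$. A Lefschetz pencil on a K3 surface of genus $g$ has $\lambda=g+1$ and $\delta_0=6g+18$ [CFM, FP]. The class $\lambda$ is semiample, and its multiples separate the points of $M_g$.

**(F3)** Let $a\lambda-\sum b_i\delta_i$ be the class of the closure of an effective divisor on $\mathcal M_g$. Then $b_1\ge12b_0-a$, and $b_i\ge(6i+18)b_0-(i+1)a$ for $2\le i\le 9$ [FP, Thm. 1.1].

**(F4)** Let $x\neq0$ be a vector in a representation of a semisimple group, and let $\Lambda$ be a reductive subgroup fixing the line $\mathbb Cx$. If $x$ is semistable for the connected centralizer of $\Lambda$, then $x$ is semistable [Ke]. If $\Lambda$ fixes $x$ and the orbit of $x$ under this centralizer is closed, then its full orbit is closed [Lu].

Let $U\subset\mathbb G$ be the open set where $C_P$ is an irreducible stable curve, and let $\mu:U\to\mathcal M$ be the classifying map. A Lefschetz pencil on a K3 section of Picard number one is a line of $\mathbb G$ contained in $U$. Hence $\mathbb G\setminus U$ has codimension at least two, and
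$$\mu^*\lambda=\mathcal O(g+1),\qquad \mu^*\delta_0=\mathcal O(6g+18).$$
Write $\mu^*\mathcal L=\mathcal O(d(\mathcal L))$. Sections of $\mathcal L$ pull back to $G$-invariants of degree $d(\mathcal L)$ on $\mathbb G$.

**Lemma 2.1.** *If $0<s=13/(2-\alpha)\le47/6$, then $R(s)$ is the section ring of $s\lambda-\delta$ on $\overline{\mathcal M}_g$. Hence $\overline M_g(\alpha)=\operatorname{Proj}R(s)$.*

*Proof.* Take a nonzero section of $mL_s$. The closure of its divisor in $\mathcal M_g$ has $a=ms$ and $b_0\ge m$. Since only $i\le5$ occurs, (F3) gives $b_i\ge m$ for all $i$. So the section extends to a section of $m(s\lambda-\delta)$. ∎

**Lemma 2.2.** *Let $s_g<s'\le 47/6$. Suppose that for $s<s'$ every section of a positive multiple of $L_s$ vanishes on $D$, and that some section $\sigma$ of a positive multiple of $L_{s'}$ does not. Then $s_g'=s'$, this value is attained, and $D$ is not contracted in $\overline M_g(\alpha)$ for $\alpha>2-13/s'$.*

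*Proof.* The first hypothesis gives $s_g'\ge s'$.

The class $L_{s'}$ is a positive combination of $D$ and $\lambda$. So its stable base locus on $\mathcal M$ lies in $D\cap\{\sigma=0\}$, which has codimension at least two. By Lemma 2.1, the only possible fixed components of $|m(s'\lambda-\delta)|$ are the $\Delta_i$ with $i\geq1$. Removing them leaves a moving class of slope $s'$.

Finally, for $s>s'$, products of powers of $\sigma$ with sections of multiples of $\lambda$ separate general points of $D$. ∎

## 3. Genus 7, 8 and 9

### 3.1. Invariants as sections with poles along $D$

**Lemma 3.1.** *The map $\mu$ is smooth. Every invariant $F$ of degree $d(\mathcal L)$ is the pullback of a rational section $\widetilde F$ of $\mathcal L$ that is regular outside $D$.*

*Proof.* Let $C=C_P$. Its normal bundle in $X$ is $N=\omega_C^{\oplus(n-1)}$. There is an exact sequence
$$T_P\mathbb G=H^0(N)\to \operatorname{Ext}^1(\Omega_C,\mathcal O_C)\to H^1(T_X|_C)\to H^1(N)\to0 .$$
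For smoothness it therefore suffices to show $h^1(T_X|_C)\le n-1$.

Since $K_X=\mathcal O(2-n)$, the Koszul resolution and Serre duality give
$$h^1(T_X|_C)\le\sum_{j=-1}^{n-2}\binom{n-1}{j+1}\,h^{j+1}(\Omega_X(-j)).$$
The term $j=0$ equals $n-1$. The terms $1\le j\le n-3$ vanish by Nakano's theorem, and the term $j=n-2$ is $h^1(T_X)=0$. For $j=-1$, note that $\Omega_X(1)$ is an irreducible homogeneous bundle with quotient $\mathcal O(-1)$ on a line, so it has no sections.

By (F1), $F$ descends to a rational section of $\mathcal L$. This section is regular on the open set $\mu(U)$, which contains $\mathcal M_g\setminus D$ and meets $\Delta_0$. ∎

Contraction with the vector fields of a basis of $\mathfrak g$ defines a map $K_{\mathbb G}\to\Omega^{3g-3}_{\mathbb G}$. The general fibre of $\mu$ is an orbit of dimension $\dim G$. So over $U$ this map is nonzero and lands in the line subbundle $\mu^*K_{\mathcal M}$. Both line bundles have degree $g-23$. Hence contraction is an isomorphism
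$$K_{\mathbb G}|_U\cong\mu^*K_{\mathcal M}.\tag{1}$$

### 3.2. A degeneration

Split the standard representation of $G$ as $4+6$, $3+3$ or $2+4$ respectively, orthogonally when there is an invariant form. This defines an involution in the adjoint group. Let $H$ be its connected centralizer, and let $\mathfrak g=\mathfrak h\oplus\mathfrak p$ and $V=V_+\oplus V_-$ be the eigenspace decompositions.

| $g$ | $H$ (up to isogeny) | dimensions | $V_+$ | $V_-$ | $\mathfrak p$ |
|---|---|---|---|---|---|
| 7 | $\mathrm{SL}(A)\times \mathrm{SL}(B)\times \mathrm{SL}(W)$ | $2,2,4$ | $A\otimes W$ | $B\otimes W^*$ | $A^*\otimes B\otimes\Lambda^2W^*$ |
| 8 | $\mathrm S(\mathrm{GL}(A)\times \mathrm{GL}(B))$ | $3,3$ | $A\otimes B$ | $\Lambda^2A\oplus\Lambda^2B$ | $(A^*\otimes B)\oplus (B^*\otimes A)$ |
| 9 | $\mathrm{Sp}(A)\times \mathrm{Sp}(W)$ | $2,4$ | $A\otimes\Lambda_0^2W$ | $W$ | $A^*\otimes W^*$ |

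In each case $\dim V_+=g+1$, and $\mathfrak p\otimes V_+\to V_-$ is the natural contraction.

Every nonzero $\xi\in\mathfrak p$ has rank at least 2 on $V_+$, and $\dim\mathfrak p w^*\ge2$ for every nonzero $w^*\in V_-^*$. Indeed, by Borel's fixed point theorem it suffices to check this on highest weight vectors. There the ranks are $2,2,3$, and $\dim\mathfrak pw^*=6$. Thus for every hyperplane $P_0\subset V_+$,
$$\mathfrak p\to\operatorname{Hom}(P_0,V_-)\ \text{ is injective},\qquad \mathfrak pP_0=V_-.\tag{2}$$

The scheme $Z=X\cap\mathbb PV_+$ is nonempty for dimension reasons. It is a union of components of the fixed scheme of the involution. So it is smooth, with tangent spaces spanned by $\mathfrak h$, and it is therefore the closed $H$-orbit in $\mathbb PV_+$:
$$Z=\mathbb P^1\times\mathbb P^3,\qquad \mathbb P^2\times\mathbb P^2,\qquad \mathbb P^1\times Q^3 .$$
(The first two appear in the descriptions of special curves in [M3, IM].) The excess bundle
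$$E=(V_-\otimes\mathcal O_Z(1))/N_{Z/X}$$
has rank 2, and $\det E=K_Z^{-1}$ by adjunction.

Let $\mathcal B\subset\mathbb G$ be the affine chart of subspaces complementary to $\ell\oplus V_-$, for a fixed line $\ell\subset V_+$. We write its points as pairs $(P_0,\phi)$, meaning the graph of a map $\phi:P_0\to V_-$ defined on a hyperplane $P_0\subset V_+$. We study $(P_0,t\phi)$ as $t\to0$.

Near a point of $Z$, take affine coordinates $(y,w)$, with $y$ on $\mathbb PV_+$ and $w\in V_-$. Then $X$ has $g-4$ local equations $f_i$ that are even in $w$ and two local equations $f'_j$ that are odd in $w$. The equations
$$f_i(y,t\phi(y))=0,\qquad t^{-1}f'_j(y,t\phi(y))=0\qquad(y\in\mathbb PP_0)$$
define a family over $\mathcal B\times\mathbb A^1$ with the following properties.

- For $t\neq0$, the fibre is the linear section of $X$ given by $(P_0,t\phi)$.
- For $t=0$, it is the zero scheme $C_\phi$ of the section of $E$ induced by $\phi$ on the threefold $Y=Z\cap\mathbb PP_0$.
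- The family is flat with local complete intersection fibres wherever the fibre is a curve.
- The family depends only on $t^2$.

Fix a general $P_0$, so that $Y$ is smooth, and put $\mathcal T=\operatorname{Hom}(P_0,V_-)$. The map $\mathcal T\to E_y\oplus E_{y'}$ is onto for $y\ne y'$. So the general $C_\phi$ is smooth, and being a flat limit it is connected of genus $g$.

Moreover, $C_\phi$ is a curve for $\phi$ outside a set of codimension two. Indeed, a surface in $Y$ meets each of two fixed disjoint linear curve sections of $Y$. Vanishing somewhere on both is a condition of codimension at least $4-2$ on $\phi$.

We have $\chi(\mathcal O_Y(1))=g$ and $H^{i}(\mathcal O_Y)=0$ for $i>0$. The Koszul complex
$$0\to K_Y\to E^*(1)\to\mathcal O_Y(1)\to\omega_{C_\phi}\to0\tag{3}$$
therefore gives $\chi(Y,E^*(1))=0$. A section of $E^*(1)$ on $Y$ is a linear form on $V_-$ killing $\mathfrak pP_0$, so it is zero by (2). By (3), the general $C_\phi$ spans $\mathbb PP_0$.

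### 3.3. Orders of vanishing

Let $f:\mathcal B\times\mathbb A^1\dashrightarrow\mathcal M$ be the classifying map. Trivialize $\mathcal O(1)$ on $\mathcal B$, and let $\theta_{\mathcal L}$ be the resulting generator of $\mu^*\mathcal L$ on $\mathcal B\cap U$. Then $\theta_{\mathcal L}(P_0,t\phi)$ is a rational section of $f^*\mathcal L$. Denote its order along $t=0$ by $-k(\mathcal L)$. For an invariant $F$ of degree $d(\mathcal L)$ we get
$$\operatorname{ord}_t f^*\widetilde F=\operatorname{ord}_tF(P_0,t\phi)-k(\mathcal L).\tag{4}$$

**Lemma 3.2.** *We have $k(\lambda)=2g$ and $k(\delta_0)=12g+22$. Hence $k(K_{\mathcal M})=2g-44$.*

*Proof.* For fixed $P_0$, the family is invariant under $(\phi,t)\mapsto(c\phi,t/c)$. So it descends to the blowup of $\mathcal T$ at $0$, and it is flat near a general line $\Gamma$ in the exceptional divisor.

The line bundles $\lambda$ and $\kappa$ are defined for every flat family of Gorenstein curves. Since $\mathbb G\setminus U$ has codimension at least two, $\theta_\lambda$ and $\theta_\kappa$ generate them at every point of $\mathcal B$ where $C_P$ is a curve. So near $\Gamma$ their divisors are supported on the exceptional divisor, which has degree $-1$ on $\Gamma$. Thus $k(\mathcal L)=\mathcal L\cdot\Gamma$.

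The total space over $\Gamma$ is the zero scheme of a section of $E\boxtimes\mathcal O(1)$ on $Y\times\Gamma$. Its relative dualizing sheaf is $\mathcal O(1)\boxtimes\mathcal O(2)$. The relative version of (3) gives
$$\lambda\cdot\Gamma=2\chi(\mathcal O_Y(1))-\chi(E^*(1))=2g .$$
Let $h$ and $\eta$ be the hyperplane classes of $Y$ and $\Gamma$. Then
$$\kappa\cdot\Gamma=(h+2\eta)^2\big(c_2(E)+c_1(E)\eta\big)=h^2c_1(E)+4(2g-2).$$
Since $c_1(E)=-K_Z|_Y$, we find $h^2c_1(E)=14,18,22$, which is $4g-14$. So $\kappa\cdot\Gamma=12g-22$. ∎

**Lemma 3.3.** *Put $\nu=1/2$ if $g=7$, and $\nu=0$ if $g=8,9$. Every invariant $F$ satisfies $\operatorname{ord}_tF(P_0,t\phi)\ge\nu\deg F$, and equality holds for some $F$ of positive degree.*

*Proof.* In all three cases the general hyperplanes $P_0$ form a single $H$-orbit.

Let $g=8$ or $9$. We must show that $P_0$ is semistable. By (F4) it suffices that its equation in $V_+^*$ be $H$-semistable. A nonvanishing invariant is the $3\times3$ determinant for $g=8$. For $g=9$ it is the Gram determinant of the corresponding map $A\to\Lambda^2_0W^*$.

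Let $g=7$. The equation of $P_0$ is a surjection $W\to A^*$. Write $W=W_1\oplus W_2$, where $W_2$ is the kernel and $W_1\cong A^*$. Then $P_0=\mathfrak{sl}(A)\oplus (A\otimes W_2)$.

Let $\rho(\tau)\in \mathrm{SL}(W)$ act by $\tau^{-1}$ on $W_1$ and by $\tau$ on $W_2$. It has determinant $\tau$ on $P_0$, so
$$F(P_0,\tau^2\phi)=\tau^{\deg F}\,F\big(P_0,\ \tau^2\rho(\tau)\phi\rho(\tau)^{-1}\big).$$
As $\tau\to0$, the last argument tends to the component $\psi:A\otimes W_2\to B\otimes W_2^*$ of $\phi$. This proves the inequality. For equality we need one $\psi$ such that $(P_0,\psi)$ is semistable.

Let the quaternion group $Q_8$ act on each of $A,B,W_1,W_2$ by its two-dimensional irreducible representation, compatibly with $W_1\cong A^*$. Let $\Lambda$ be generated by $Q_8$ and $\varepsilon=(1,-1,\rho(i))$. The element $\varepsilon$ acts by $-i$ on $A\otimes W_1$ and $B\otimes W_1^*$, and by $i$ on $A\otimes W_2$ and $B\otimes W_2^*$. Each of these four spaces is the sum of the four characters of $Q_8$. So $V$ is the sum of eight two-dimensional eigenspaces of $\Lambda$.

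In the vector representation $\mathbb C^{10}=(A\otimes B)\oplus\Lambda^2W$, the group $\Lambda$ has seven eigenspaces of dimension one and one of dimension three. All eigenvalues there are $\pm1$. So the connected centralizer of $\Lambda$ is $\mathrm{Spin}_3=\mathrm{SL}_2$, and each eigenspace in $V$ is its standard representation.

Take $\psi$ to be $Q_8$-equivariant. Then $(P_0,\psi)$ is a sum of seven lines lying in distinct eigenspaces. For $\mathrm{SL}_2$, its Plücker vector is that of seven ordered points on $\mathbb P^1$ with equal weights. Three of the points come from $\mathfrak{sl}(A)$, and the other four vary freely with $\psi$. For general such $\psi$, no four points coincide. The configuration is then stable, and (F4) applies. ∎

**Lemma 3.4.** *The curves $C_\phi$ fill a dense subset of $D$.*

*Proof.* Take a power of an invariant achieving equality in Lemma 3.3, and view it as a rational section of $m\lambda$. By (4), its order in $t$ is $m(\nu(g+1)-2g)<0$. Lemma 3.1 then forces the general $C_\phi$ to lie in $D$. It remains to show that the locus of these curves has codimension $c\le1$ in $\mathcal M_g$.

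By (1), $\theta_{K_{\mathcal M}}$ is, up to a constant, the form $\beta$ obtained by contracting the standard volume form of $\mathcal B$ with a basis of $\mathfrak g$. Let $m_t(P_0,\phi)=(P_0,t\phi)$. Pullback by $m_t$ multiplies the volume form by $t^{g\dim V_-}$ and fixes the vector fields of $\mathfrak h$. It sends $\xi\in\mathfrak p$ to $t^{-1}\xi'+O(t)$, where $\xi'$ translates $\phi$ by $\xi|_{P_0}$. Hence
$$m_t^*\beta=t^e\beta_0+O(t^{e+1}),\qquad e=g\dim V_--\dim\mathfrak p=46-2g .$$
Here $\beta_0$ is the contraction of the volume form with the fields of $\mathfrak h$ and the fields $\xi'$.

We claim that $\beta_0\neq0$. Suppose that $\gamma+\xi'$ vanishes at a general $(P_0,\phi)$, where $\gamma\in\mathfrak h$. Then $\gamma$ preserves $P_0$, and $\gamma\cdot\phi=-\xi|_{P_0}$ induces the zero section of $E$. So $\gamma$ is tangent to $C_\phi$.

The curve $C_\phi$ has no vector fields and spans $\mathbb PP_0$, so $\gamma$ is scalar on $P_0$. Since $H^0(T_Z(-1))=0$ by the Künneth formula, $\gamma$ acts trivially on $Z$. Thus $\gamma$ lies in $\mathfrak{sl}(B)$ if $g=7$, lies in the centre of $\mathfrak h$ if $g=8$, and is zero if $g=9$.

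In the first case $\mathcal T/\mathfrak p$ is a sum of 16 copies of $B$. In the second, the centre has only nonzero weights on $\mathcal T/\mathfrak p$. As $\gamma$ kills the general element $\phi$ of this quotient, $\gamma=0$. Then $\xi=0$ by (2), which proves the claim.

Now take coordinates $x_1,\dots,x_{3g-3}$ on the deformation space of a general $C_\phi$, with $x_1,\dots,x_c$ vanishing on the local image of $\{t=0\}$. Write $f_t=f(\cdot,t)$. By the claim, $f_t^*(dx_1\wedge\dots\wedge dx_{3g-3})$ has order exactly
$$k(K_{\mathcal M})+e=2$$
in $t$. On the other hand, the family depends only on $t^2$, so each of $f_t^*x_1,\dots,f_t^*x_c$ is divisible by $t^2$. Therefore $2c\le2$. ∎

### 3.4. Proof of the Theorem for $g\le9$

By Lemma 3.4, the order of $\widetilde F$ along $D$ has the same sign as (4). Take $\mathcal L=mL_s$ with $s>s_g$. By Lemmas 3.2 and 3.3, the minimum of (4) over all invariants is
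$$m\big(\nu\, d(L_s)-k(L_s)\big)=\begin{cases}m(76-10s)&g=7,\\ m(118-16s)&g=8,\\ m(130-18s)&g=9.\end{cases}$$
This vanishes at $s'=38/5,\ 59/8,\ 65/9$ respectively.

For $s_g<s<s'$, every section vanishes on $D$. Multiplying by sections of multiples of $\lambda$ gives the same for $s\le s_g$. For $s=s'$, some section is regular and nonzero along $D$. So Lemma 2.2 applies.

For $s_g<s\le s'$, every $\widetilde F$ is regular on $\mathcal M$. Thus $R(s)$ is a Veronese subring of the ring of invariants, and $\overline M_g(\alpha)=\mathrm{Mu}_g$ by Lemma 2.1.

For $g=8,9$, the image of $D$ is the point $[P_0]$. For $g=7$, it is swept out by the points $(P_0,\psi)$ with $P_0$ fixed, so its dimension is at most $16<\dim D$. ∎

## 4. Genus 10

### 4.1. The Tor algebra of $X$

For a subscheme of $\mathbb PV'$ with homogeneous coordinate ring $R$, put
$$K_{p,q}=\operatorname{Tor}_p^{\operatorname{Sym}V'^*}(R,\mathbb C)_{p+q}.$$
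These groups are the homology of the Koszul complex $\Lambda^\bullet V'^*\otimes R$. They form an algebra, and restriction to a subscheme of a linear subspace is an algebra homomorphism. For a proper linear section of an arithmetically Cohen–Macaulay scheme, restriction is an isomorphism. If $R$ is Gorenstein, the algebra satisfies Poincaré duality [AG].

By (F1) and Voisin's theorem [Vo], $K_{p,1}(X)=0$ for $p\ge5$. Dually, $K_{p,2}(X)=0$ for $p\le3$. So each graded strand of the Koszul complex has homology in at most one place. The top group is $K_{8,3}$. Euler characteristics show that
$$K:=K_{2,1}(X)\ \text{ has dimension }105,\qquad K':=K_{4,2}(X)\ \text{ has dimension }84 .$$
Let $T:S^2K\to K'$ be the multiplication. We now compute it.

Let $W$ be the seven-dimensional representation of $G_2$, with basis $e_0,e_i,f_i$ for $1\le i\le3$. Up to symmetry, the nonzero values of the invariant inner product and three-form are
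$$\langle e_0,e_0\rangle=-1,\quad\langle e_i,f_i\rangle=1,\qquad\varphi(e_0,e_i,f_i)=\varphi(e_1,e_2,e_3)=1,\quad\varphi(f_1,f_2,f_3)=2.$$
We identify $W$ with $W^*$. Define the cross product by $\langle p\times q,\cdot\rangle=\varphi(p,q,\cdot)$. Put $\omega_u=u\times(\cdot)$ and $\varphi_p=\varphi(p,\cdot,\cdot)$.

For $u=ze_0+\sum(y_ie_i+x_if_i)$ we have
$$Q:=\langle u,u\rangle=-z^2+2\textstyle\sum x_iy_i,\qquad u\times(u\times w)=\langle u,w\rangle u-Qw,$$
$$u\times e_0=\textstyle\sum(x_if_i-y_ie_i),\qquad u\times e_1=ze_1+x_1e_0+y_3f_2-y_2f_3,$$
together with the cyclic permutations of the last formula.

View $a\in W\otimes\Lambda^2W^*$ as a skew product on $W$, and write $a_u=a(u,\cdot)$. Let $\mathcal A$ be the space of those $a$ with $\operatorname{tr}a_u=0$ for all $u$. Define a symmetric form on $\mathcal A$, cubic in $u$, by
$$b_u(a,a')=\operatorname{tr}\big((a_ua'_u+a'_ua_u)\,\omega_u\big).$$
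On decomposable tensors it is
$$b_u(w\otimes\eta,\,w'\otimes\eta')=\eta(u,w')\,\eta'(u,u\times w)+\eta'(u,w)\,\eta(u,u\times w').\tag{5}$$

We have $\Lambda^2W=W\oplus\mathfrak g_2$. Let $\mathcal A_{27}$ and $\mathcal A_{64}$ be the Cartan components of $W\otimes W$ and $W\otimes\mathfrak g_2$ in $W\otimes\Lambda^2W$. Let $\mathcal A_{14}$ consist of the products $(u,u')\mapsto\xi(u\times u')$ with $\xi\in\mathfrak g_2$. These are irreducible submodules of $\mathcal A$, and the subscripts are their dimensions. They contain, respectively,
$$a_{27}=e_2\otimes\varphi_{e_2};\qquad a_{64}=e_1\otimes (e_1\wedge f_2),\quad a'_{64}=e_2\otimes (e_2\wedge f_3);\qquad a_{14}=f_2\otimes\varphi_{e_1}-e_1\otimes\varphi_{f_2}.$$
Formula (5) gives
$$\begin{aligned}b_u(a_{14},a_{27})&=2y_3Q-2x_2(x_1z+y_2y_3),\\ b_u(a_{27},a_{64})&=x_1^2x_2+x_1y_3z+y_2y_3^2,\\ b_u(a_{64},a'_{64})&=-x_1y_3^2.\end{aligned}\tag{6}$$

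The space of cubics is the sum of two irreducible modules: the harmonic cubics, of dimension 77, and $Q\cdot W^*$, of dimension 7. None of the cubics in (6) is divisible by $Q$, so each has a nonzero component in the first summand. The first cubic has Laplacian $32y_3$, so it also has a nonzero component in the second.

**Proposition 4.1.** *There are $G_2$-isomorphisms $K\cong\mathcal A_{14}\oplus\mathcal A_{27}\oplus\mathcal A_{64}$ and $K'\cong S^3W^*$ under which $T(a,a')$ is the cubic $u\mapsto b_u(a,a')$.*

*Proof.* We use the classical resolutions of Pfaffian and determinantal ideals [We, Ch. 6].

The variety $X$ lies in $\mathrm{Gr}(2,7)$. The linear syzygies of $\mathrm{Gr}(2,7)$ are $\ker(\Lambda^5W\otimes W\to\Lambda^6W)\cong\mathcal A$. Let $r:\mathcal A\to K$ be the restriction.

Take $v\in W$ with $\langle v,v\rangle\ne0$. Its stabilizer is $\mathrm{SL}_3$, and $v^\perp=A\oplus A'$ is the sum of two eigenspaces of $\omega_v$ with opposite eigenvalues. The flag variety $\mathrm{Fl}\subset\mathbb P(\mathfrak{sl}_3)$ lies in $X$. It also sits in the chain
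$$\mathrm{Fl}\subset\mathbb PA\times\mathbb PA'\subset \mathrm{Gr}(2,v^\perp)\subset \mathrm{Gr}(2,7),$$
where the first inclusion is a hyperplane section. We have $K_{2,1}(\mathrm{Fl})=\mathfrak{sl}(A)\oplus\mathfrak{sl}(A')$. By Poincaré duality, multiplication into $K_{4,2}(\mathrm{Fl})=\mathbb C$ is a nondegenerate form on this space.

For $\mathrm{Gr}(2,6)$, both $K_{2,1}$ and $K_{4,2}$ are isomorphic to $\mathfrak{sl}_6$. Restriction from $\mathrm{Gr}(2,7)$ sends $a$ to $a_v\in\mathfrak{sl}(W/v)$.

The linear syzygies of $\mathrm{Gr}(2,6)$ express that a skew $6\times6$ matrix times its Pfaffian adjugate is scalar. They restrict to the relations that $M\operatorname{adj}(M)$ and $\operatorname{adj}(M)M$ are scalar for a $3\times3$ matrix $M$. These are all the linear syzygies of $\mathbb P^2\times\mathbb P^2$. So the form on $K_{2,1}(\mathrm{Fl})$ pulls back to a nonzero form on $\mathfrak{sl}_6$.

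This pullback is an $\mathrm{SL}_6$-equivariant map $S^2\mathfrak{sl}_6\to\mathfrak{sl}_6$, followed by an $\mathrm{SL}(A)\times \mathrm{SL}(A')$-invariant functional. Each of these is unique up to scale. So the pullback is a nonzero multiple of $N\mapsto\operatorname{tr}(N^2\omega_v)$. Restricting through $X$ instead, we obtain a functional $\ell_v$ on $K'$ with
$$\ell_v\big(T(ra,ra')\big)=b_v(a,a').$$

By (6), $r$ is therefore nonzero on each of $\mathcal A_{14},\mathcal A_{27},\mathcal A_{64}$. Their dimensions add up to 105, so $r$ maps their sum isomorphically onto $K$. Again by (6), the forms $b_v$ span a copy of $S^3W$ in $S^2K^*$. This copy lies in the image of $K'^*$, and both spaces have dimension 84. ∎

**Proposition 4.2.** *The orbit of $T$ under $\mathrm{SL}(K)\times \mathrm{SL}(K')$ is closed. In particular, $T$ is semistable.*

*Proof.* Both modules are multiplicity free, so the connected centralizer of $G_2$ is a torus. A one-parameter subgroup of it has weights $p_{14},p_{27},p_{64}$ on $K$ and $q_7,q_{77}$ on $K'$, with
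$$14p_{14}+27p_{27}+64p_{64}=0=7q_7+77q_{77}.$$
By (6), $T$ has nonzero components of weights
$$\begin{aligned}w_1&=q_7-p_{14}-p_{27},& w_2&=q_{77}-p_{14}-p_{27},\\ w_3&=q_{77}-p_{27}-p_{64},& w_4&=q_{77}-2p_{64}.\end{aligned}$$
These satisfy
$$35w_1+77w_2+104w_3+204w_4=0.$$
If the limit of $T$ exists, then all $w_i\ge0$, so all $w_i=0$. Equality of the four $w_i$ forces $q_7=q_{77}$ and $p_{14}=p_{27}=p_{64}$, so the subgroup is trivial. The torus orbit is thus closed, and (F4) applies. ∎

### 4.2. Proof of parts (a) and (b) for $g=10$

Put $L=78\lambda-11\delta_0=11\kappa-54\lambda$. It spans the kernel of $d$. The class of $D$ is $7\lambda-\delta_0$, so $d(D)=-1$.

Let $\mathbb E$ be the Hodge bundle, and consider the Koszul complex $\Lambda^\bullet\mathbb E\otimes\bigoplus_m\pi_*\omega^m$ on $\mathcal M$. Let $\mathcal M'$ be the open substack where two conditions hold:

- the strands of degree at most 11 have homology only in the same places as for $X$;
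- the pairing $K_{4,1}\otimes K_{4,2}\to K_{8,3}$ is perfect.

On $\mathcal M'$ these homology groups form vector bundles $\mathcal K_{p,q}$. We have $\mu(U)\subset\mathcal M'$. At every point of $\mu(U)$, the multiplication $S^2\mathcal K_{2,1}\to\mathcal K_{4,2}$ is isomorphic to $T$.

For $m\geq1$ we have $c_1(\pi_*\omega^m)=\lambda+\binom m2\kappa$. The strands of degree 3 and 6 then give
$$c_1(\mathcal K_{2,1})=63\lambda-7\kappa,\qquad c_1(\mathcal K_{4,2})=35\kappa-126\lambda .$$

By Proposition 4.2 there is a homogeneous invariant $\Sigma$ of degree $j>0$ with $\Sigma(T)\ne0$. Evaluating it on the multiplication map gives a section on $\mathcal M'$ that vanishes nowhere on $\mu(U)$. Its class is
$$j\left(\frac{35\kappa-126\lambda}{84}-2\cdot\frac{63\lambda-7\kappa}{105}\right)=\frac j{20}\,L .$$

A prime divisor contained in $\mathcal M\setminus\mathcal M'$, if there is one, is disjoint from $\mu(U)$. So its class is a positive multiple of $L$, and its equation pulls back to a nonzero constant. Clearing poles with these equations, we obtain a section $\sigma$ of a positive multiple of $L$ on all of $\mathcal M$. Its pullback $\mu^*\sigma$ is a nonzero constant, so $\sigma$ does not vanish on $D$.

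For $s<78/11$ we have $d(L_s)<0$. So every section vanishes on $\mu(U)$, which is dense in $D$. Lemma 2.2 now applies with $s'=78/11$.

For $7<s\le78/11$, write $L_s=aL+bD$ with $a>0$ and $b\ge0$. The same degree argument shows that $mbD$ is fixed in $|mL_s|$. Hence $\operatorname{Proj}R(s)=\operatorname{Proj}R(78/11)$. All sections of multiples of $L$ pull back to constants on $U$, so $D$ maps to a point. ∎

## 5. Mukai's genus 10 model as the exceptional divisor

We show that $G_2$-invariants on $\mathbb G$ extend from $D$ to $\mathcal M$. To do so, we recover first the group $G_2$ and then the subspace $P$ from the syzygies of $C_P$.

**Lemma 5.1.** *The stabilizer of $[T]$ in $\mathrm{PGL}(K)\times \mathrm{PGL}(K')$ is $G_2$.*

*Proof.* The stabilizer is reductive because the orbit is closed. The centralizer of $G_2$ in it is trivial, by comparing the four components used in Proposition 4.2. So its Lie algebra $\mathfrak s$ is semisimple and has no $G_2$-invariants. It acts faithfully on $K$, since $T$ is onto. As $G_2$ has no outer automorphisms, it suffices to prove $\mathfrak s=\mathfrak g_2$.

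*Step 1: $\mathfrak s$ preserves the Veronese variety in $\mathbb PK'^*=\mathbb PS^3W$.*

Take $v=e_0$, whose $G_2$-orbit in $\mathbb PW$ is open. For $\gamma\in\mathfrak s$, the form $\gamma\cdot b_v$ vanishes on $\ker b_v\times\ker b_v$. We want to conclude that $\gamma\cdot v^3\in v^2W$. For this it is enough that the cubics $b_u(a,a')$ with $a_v=a'_v=0$ span the space of all cubics singular at $v$.

That space is $zS^2\langle x,y\rangle\oplus S^3\langle x,y\rangle$. Under $\mathrm{SL}_3$ it is multiplicity free:
$$(6+\bar6+8+1)+(10+\overline{10}+15+\overline{15}+3+\bar3).$$
Our span is stable under the normalizer of $\mathrm{SL}_3$, which exchanges dual summands. By (5), it contains
$$\begin{aligned}b_u\big(e_1\otimes (f_3\wedge f_2),\ e_2\otimes (f_3\wedge f_1)\big)&=2zy_3^2,\\ b_u\big(e_1\otimes (f_3\wedge f_2),\ e_2\otimes (e_3\wedge f_1)\big)&=2zx_3y_3+y_1y_2y_3,\\ b_u\big(e_0\otimes (e_1\wedge f_3),\ e_3\otimes (e_1\wedge f_1)\big)&=-2x_1^2y_1.\end{aligned}$$
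Up to duality, the first cubic has a nonzero component in $6$, the second in each of $8,1,10$, and the third in each of $15,3$. So the span is everything.

*Step 2: the resulting map $\mathfrak s\to\mathfrak{sl}(W)$ is injective.*

Its kernel $\mathfrak n$ acts on each quotient $K/\ker b_v\cong\mathfrak{sl}_3\oplus\mathfrak{sl}_3$, for $\langle v,v\rangle\neq0$. The kernel of this action is a sum of simple factors of $\mathfrak s$. It is therefore $G_2$-stable and independent of $v$. Since $\bigcap_v\ker b_v=0$ in $K$, it is zero.

The centre of $\mathrm{SL}_3$ acts trivially on $K/\ker b_v$, and hence trivially on $\mathfrak n$. As $G_2$ is simple, all of $G_2$ acts trivially on $\mathfrak n$. So $\mathfrak n=0$.

*Step 3.* The subalgebras between $\mathfrak g_2$ and $\mathfrak{sl}_7$ are $\mathfrak g_2$, $\mathfrak{so}_7$ and $\mathfrak{sl}_7$. Suppose $\mathfrak s\supset\mathfrak{so}_7$. Then the stabilizer $\mathfrak{so}_6$ of $v$ acts nontrivially, hence faithfully, on $K/\ker b_v$. The centre of $\mathrm{SL}_3$ would then centralize $\mathfrak{so}_6$, which is false. ∎

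Vectors of the ambient space act on the Koszul complex by contraction, compatibly with restriction. Contracting twice and using Poincaré duality gives a $G_2$-equivariant map
$$\iota:\Lambda^2V\to\operatorname{Hom}(K_{4,1}(X),K)\cong K'\otimes K .$$
For the curve $C_P$, the corresponding map is $\iota|_{\Lambda^2P}$.

**Lemma 5.2.** *The map $\iota$ is injective.*

*Proof.* For $\mathrm{Gr}(2,7)$ we have $K_{4,1}\cong S^3W$ [We]. The double contraction $\Lambda^2(\Lambda^2W^*)\otimes S^3W\to\mathcal A$ is nonzero, because $K_{p,1}$ embeds in $\Lambda^{p-1}(\Lambda^2W)\otimes I_2$ compatibly with contraction. Here $I_2$ is the space of Plücker quadrics.

Up to scale, the only $\mathrm{GL}(W)$-equivariant map of this type is
$$(\xi\wedge\xi')\otimes v^3\mapsto v\otimes\big(\xi(v,\cdot)\wedge\xi'(v,\cdot)\big).$$
The module $\Lambda^2(\Lambda^2W^*)$ is irreducible. So each of its nonzero elements sends some $v^3$ to a nonzero decomposable tensor $v\otimes\eta$.

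It remains to see that $\ker r$ contains no such tensor. If it did, Borel's fixed point theorem would give one with both $v$ and $\eta$ highest weight vectors for $G_2$. That tensor would generate $\mathcal A_{27}$ or $\mathcal A_{64}$, on which $r$ is injective. ∎

**Proof of part (c).** By Lemma 5.2, the map $P\mapsto\iota(\Lambda^2P)$ is an equivariant closed embedding of $\mathbb G$ in $\mathrm{Gr}(45,K'\otimes K)$.

Take $m$ sufficiently large and divisible. Then every $G_2$-invariant $F$ of degree $m$ on $\mathbb G$ comes from a homogeneous polynomial $F'$ on
$$\mathcal H=\operatorname{Hom}(\mathbb C^{45},K'\otimes K)$$
that is invariant under $\mathrm{SL}_{45}\times G_2$ and under the centre of $\mathrm{SL}(K)\times \mathrm{SL}(K')$.

Let $O$ be the orbit of $[T]$. By Proposition 4.2, it is closed in the affine variety $\{\Sigma\ne0\}\subset\mathbb P\operatorname{Hom}(S^2K,K')$. By Lemma 5.1, the formula
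$$(\gamma[T],y)\mapsto F'(\gamma^{-1}y)$$
defines an invariant regular function on $O\times\mathcal H$. By reductivity it extends to a function $\Phi/\Sigma^i$, where $\Phi$ is a bihomogeneous polynomial invariant under $\mathrm{SL}(K)\times \mathrm{SL}(K')\times \mathrm{SL}_{45}$. We may use the same $i$ for all $F$ of degree $m$.

On $\mathcal M'$, evaluate $\Phi$ on the pair of bundle maps
$$S^2\mathcal K_{2,1}\to\mathcal K_{4,2},\qquad \Lambda^2\mathbb E^*\to\mathcal K_{4,2}\otimes\mathcal K_{2,1}\otimes\mathcal K_{8,3}^{-1},$$
and clear poles as in §4.2. This gives a section on $\mathcal M$ whose pullback to $U$ is a nonzero constant times $F$. Comparing degrees, its class is $\frac m{11}\lambda+NL$ for some $N$. We may take $N$ positive and the same for all $F$.

Choose $m$ so that the invariants of degree $m$ generate a Veronese subring of the ring of invariants. Multiplication by $\sigma$ increases $N$ and changes pullbacks only by a constant. So for every rational $s>78/11$ sufficiently close to $78/11$, the map $\mu^*$ from $R(s)$ to the ring of invariants is surjective in sufficiently divisible degrees.

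Its kernel consists of the sections vanishing on $D$. Hence the image of $D$ in $\operatorname{Proj}R(s)=\overline M_{10}(1/6+\epsilon)$ is $\mathrm{Mu}_{10}$. ∎

## References

[AG] L. Avramov, E. Golod, *Homology algebra of the Koszul complex of a local Gorenstein ring*, Math. Notes 9 (1971).

[CFM] D. Chen, G. Farkas, I. Morrison, *Effective divisors on moduli spaces of curves and abelian varieties*, arXiv:1205.6138.

[DFS] A. Deopurkar, M. Fedorchuk, D. Swinarski, *Toward GIT stability of syzygies of canonical curves*, Algebr. Geom. 3 (2016).

[Fa] G. Farkas, *Rational maps between moduli spaces of curves and Gieseker–Petri divisors*, J. Algebraic Geom. 19 (2010).

[FP] G. Farkas, M. Popa, *Effective divisors on $\overline{\mathcal M}_g$, curves on K3 surfaces, and the slope conjecture*, J. Algebraic Geom. 14 (2005).

[FV] G. Farkas, A. Verra, *The classification of universal Jacobians over the moduli space of curves*, Comment. Math. Helv. 88 (2013).

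[Fe] M. Fedorchuk, *The final log canonical model of the moduli space of stable curves of genus four*, Int. Math. Res. Not. (2012).

[FS] M. Fedorchuk, D. Smyth, *Stability of genus five canonical curves*, in *A Celebration of Algebraic Geometry* (2013).

[HL] D. Hyeon, Y. Lee, *Log minimal model program for the moduli space of stable curves of genus three*, Math. Res. Lett. 17 (2010).

[IM] M. Ide, S. Mukai, *Canonical curves of genus eight*, Proc. Japan Acad. 79 (2003).

[Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[Lu] D. Luna, *Adhérences d'orbite et invariants*, Invent. Math. 29 (1975).

[MS] I. Morrison, D. Swinarski, *Gröbner techniques for low-degree Hilbert stability*, Exp. Math. 20 (2011).

[M1] S. Mukai, *Curves, K3 surfaces and Fano 3-folds of genus ≤ 10*, in *Algebraic Geometry and Commutative Algebra* (1988).

[M2] S. Mukai, *Curves and Grassmannians*, in *Algebraic Geometry and Related Topics* (1993).

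[M3] S. Mukai, *Curves and symmetric spaces, I*, Amer. J. Math. 117 (1995).

[M4] S. Mukai, *Curves and symmetric spaces, II*, Ann. of Math. 172 (2010).

[Mü] F. Müller, *The final log canonical model of $\overline M_6$*, arXiv:1303.6843.

[S1] D. Swinarski, *Some singular curves in Mukai's model of $\overline M_7$*, arXiv:2304.12936.

[S2] D. Swinarski, *Invariant polynomials and Mukai's models of moduli spaces of curves and K3 surfaces*, arXiv:2606.14339.

[Vo] C. Voisin, *Green's generic syzygy conjecture for curves of even genus lying on a K3 surface*, J. Eur. Math. Soc. 4 (2002).

[We] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press, 2003.
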